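# Divergence of Action Correlations in the Baker Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical reasoning suggests that the smoothed formfactor of the actions of the $n$-periodic orbits of a chaotic map tends to a function given by Random Matrix Theory. We prove that this is false for the Baker map, the standard test case. At every fixed scaled time, the logarithm of the averaged formfactor is of exact order $n/\log n$. The cause is a resonance when the inverse Planck constant $N$ is a power of two. There the transfer operator has an eigenvalue at distance of order $1/\log N$ outside the unit circle. This order is the largest possible, and it exceeds the order $N^{-1/2}$ suggested by numerical work.

## 1 Introduction

A trace formula turns a statement about quantum spectra into a statement about classical periodic orbits. Argaman *et al.* [1] deduced in this way that Random Matrix Theory (RMT) should govern the pair correlations of periodic orbit actions. Smilansky and Verdene [2] formulated the prediction as a scaling law for maps and proposed ways of smoothing the classical formfactor. They found numerical agreement for the Baker map at periods up to 22. The orbit pairs of Sieber and Richter [3] and their generalizations [4] reproduce the RMT series, provided that all other pairs are assumed to cancel (see [5] for a recent review). The corresponding clusters of Baker orbits were studied in [6].

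There is also evidence on the other side. Semiclassical eigenvalues outside the unit circle make periodic orbit sums grow exponentially [7]. Dittes, Doron and Smilansky [8] found such eigenvalues numerically for the Baker map. Their data and those of Tanner [9] indicated a distance of order $N^{-1/2}$ from the circle (see also [10]), and Tanner concluded that universality breaks down for long orbits. To our knowledge, no proof of this breakdown was available. For smooth skew products, the work of Tsujii [11] and Faure [12] bounds the analogous spectral radius from above by $1+o(1)$. Such a bound does not decide the question.

Here we prove that the scaling law fails and determine the rate at which it fails. The $N^{-1/2}$ law would give a formfactor of size $\exp(c\sqrt n)$. The true size of the averaged formfactor is much larger.

### 1.1 The classical formfactor and the results

The Baker map is $(x,p)\mapsto(2x-[2x],(p+[2x])/2)$. Its $n$-periodic points are labelled by codes $\nu\in\{0,1\}^n$, extended periodically. The orbit has coordinates $x_i=\sum_{j\ge1}\nu_{i+j-1}2^{-j}$ and action $s(\nu)=\sum_{i=1}^n\nu_i(x_i-1)$. With $e(t)=e^{2\pi it}$, the Fourier transform of the weighted action density is

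$$T_n(N)=\frac1{2^{n/2}-2^{-n/2}}\sum_\nu e(Ns(\nu)).\tag{1}$$

The formfactor and its running average are

$$K_n(\tau)=\frac{|T_n(N)|^2}{N}\bigg|_{N=n/\tau},\qquad \overline K_n(\tau)=\frac1\tau\int_0^\tau K_n(\tau')\,d\tau'.\tag{2}$$

In the notation of [2], $K_n(\tau)=\tau\mathcal K_n(2\pi n/\tau)$. The scaling law asserts that, after smoothing, $K_n(\tau)$ tends to $K_{\rm COE}(2\tau)$, which is at most 1.

Three smoothings are used in [2]. The first is the running average. The second is an average over neighbouring periods; we write $\langle\cdot\rangle$ for the mean over the integers $n<n'\le n+n^{9/10}$. The third partitions the codes into families and replaces $|T_n|^2$ by the sum of the squared moduli of their separate contributions.

**Theorem 1.**

(a) *For every fixed $\tau>0$, as $n\to\infty$,*
$$(5/3)^{(1-o(1))\,n/\log_2n}\le\big\langle\overline K_{n'}(\tau)\big\rangle\le4^{(1+o(1))\,n/\log_2n}.$$

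(b) *If $N=2^m\to\infty$, then $\langle|T_{n'}(N)|^2\rangle\ge(5/3)^{(1-o(1))n/m}$, uniformly in $n\ge N^{9/10}$.*

(c) *Both lower bounds remain true after smoothing by any partition into $\exp(o(n/\log n))$ families.*

The level $r$ partitions of [2] have at most $(n+1)^{2^{r-1}}$ families, so (c) applies whenever $2^r=o(n/\log^2n)$. By (b), even the diagonal approximation fails along a sequence on which $\tau=n/N\to0$.

The sums (1) are the traces of the powers of an operator $U$, introduced in [8] and recalled below. Let $\lambda_j$ be its eigenvalues and $\rho(N)$ its spectral radius.

**Theorem 2.**

(a) *$\limsup\rho(N)^{2\log_2N}\le4$ as $N\to\infty$ through the reals.*

(b) *$\rho(2^m)^{2m}\ge5/3$ for all large integers $m$.*

(c) *$\sum_{|\lambda_j|>1}(|\lambda_j|^2-1)\le CN^{4/5}\log N$ for $N\ge2$.*

Section 2 treats general $N$ and proves Theorem 2(a) and (c). Section 3 analyses the resonance and proves Theorem 2(b). Theorem 1 is deduced in section 4, and section 5 discusses the scope of the results.

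## 2 The Baker map and its transfer operator

Throughout, $N\ge2$, $\zeta=x+iy$, and $C$ denotes constants independent of $N$. We write $\|f\|$ for the norm of $L^2[0,1]$ and $\|\cdot\|_2$ for other $L^2$ norms. The *spectrum of a function* is the set of frequencies $\xi$ in its expansion in the waves $e(\xi x)$. We often use Hilbert's inequality: the kernel $1/(\xi+\eta)$ has norm $\pi$ on $L^2(0,\infty)$ and on $\ell^2(\{1,2,\dots\})$.

### 2.1 Periodic orbit sums as traces

Let $U=U_0+U_1$, where

$$U_0f(\zeta)=2^{-1/2}f\Big(\frac\zeta2\Big),\qquad U_1f(\zeta)=2^{-1/2}e\Big(\frac{N(\zeta-1)}2\Big)f\Big(\frac{\zeta+1}2\Big).\tag{3}$$

It acts on the Hardy space $\mathcal B$ of the disc $|\zeta-\frac12|<1$. The image of the basis vector $(\zeta-\frac12)^j$ has norm at most $\sqrt2e^{\pi N}(3/4)^j$. Hence $U$ is of trace class, and Weyl's inequality gives $|\lambda_j|\le Ce^{\pi N}(3/4)^{j/2}$ for the eigenvalues ordered by modulus.

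If $b$ is an affine map of the disc strictly into itself, with fixed point $\zeta_*$, then $f\mapsto a\cdot(f\circ b)$ has trace $a(\zeta_*)/(1-b')$ [13]. We apply this to each term of $(U_0+U_1)^n$. Together with the eigenvalue bound, this gives

$$T_n(N)=\sum_j\lambda_j^n,\qquad\sum_{|\lambda_j|\le r}|\lambda_j|^n\le CNr^n\quad(r\ge1).\tag{4}$$

For an integer $0\le\nu<2^j$, let $\bar\nu$ be obtained by reversing its $j$ binary digits. By induction, $U^j=\sum_\nu U_{j,\nu}$ with

$$U_{j,\nu}f(\zeta)=\epsilon_{j,\nu}\,2^{-j/2}\,e(N\bar\nu\zeta/2^j)\,f\big((\zeta+\nu)/2^j\big).\tag{5}$$

Here $|\epsilon_{j,\nu}|=1$, and $\epsilon_{j,\nu}=1$ if $2^j$ divides $N$. Each $U_{j,\nu}$ is unitary on $L^2(\mathbb R)$. It maps functions with spectrum in $[0,N]$ to functions with spectrum in $N2^{-j}[\bar\nu,\bar\nu+1]$.

### 2.2 Symmetry and basic estimates

The reflection $Rf(\zeta)=e(N(\zeta-\frac12))f(1-\zeta)$ satisfies $R^2=1$ and $RU_0=U_1R$, so it commutes with $U$. Let $\mathcal V$ be the space of entire functions $f$ such that $f$ and $Rf$ are $O(1+|\zeta|)$ for $y\ge0$. By the Paley–Wiener–Schwartz theorem, these functions have spectrum in $[0,N]$.

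**Lemma 1.** *If $f\in\mathcal B$, $|z|\le1$ and $f-zUf\in\mathcal V$, then $f\in\mathcal V$. In particular, $\mathcal V$ contains the generalized eigenfunctions with $|\lambda|\ge1$.*

*Proof.* The equation continues $f$ to an entire function. Let $M(r)$ be the maximum of $|f|$ over the points with $y\ge0$ within distance $r$ of $[0,1]$. Then $M(2r)\le\sqrt2M(r)+O(1+r)$, so $M(r)=O(1+r)$. The same argument applies to $Rf$. ∎

Fix an even function $\omega\asymp(1+x^2)^{-2}$ with integral 1 and spectrum in $[-\frac12,\frac12]$. A multiple of $\sum_\pm(x\pm1)^{-4}\sin^4\frac\pi4(x\pm1)$ will do. Put

$$\Theta_j(x)=\int_0^12^j\omega(2^j(x-t))\,dt,\qquad\|f\|_*^2=\int_{\mathbb R}\Theta_0|f|^2.$$

Then $\Theta_j\le1$ and $\Theta_0\asymp(1+x^2)^{-2}$. For $0<\varepsilon\le1$,

$$\Theta_j(x)\le C(2^j\varepsilon)^{-3}\Theta_0(x)\quad\text{if }\operatorname{dist}(x,[0,1])\ge\varepsilon.\tag{6}$$

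Let $\mu$ be a positive measure on a fixed bounded part of $\{y\ge0\}$. Suppose that each disc of radius $r\ge1/N$ centred on the real axis has mass $O(r)$. Then, for $f\in\mathcal V$ and $\zeta$ in that bounded set,

$$\int|f|^2d\mu\le C\|f\|_*^2,\qquad|f(\zeta)|^2\le\frac{C\|f\|_*^2}{y+1/N}.\tag{7}$$

Indeed, $Rf(\zeta)/(\zeta+i)^2$ lies in the Hardy space of the upper half plane, and $|f(x-i/N)|=e^{2\pi}|Rf(1-x+i/N)|$. So $f(\zeta-i/N)/(\zeta+i)^2$ has Hardy norm at most $C\|f\|_*$. The first inequality is Carleson's embedding theorem [14] for this function. The second is the case of a point mass.

Since $\|U_0f\|^2+\|U_1f\|^2=\|f\|^2$, the deviation from unitarity is

$$D(f):=\|Uf\|^2-\|f\|^2=2\operatorname{Re}\int_0^{1/2}\overline{Rf(1-\bar v)}\,f(\tfrac12+v)\,dv.\tag{8}$$

The integrand is entire in $v$. We always integrate along the broken line $0\to i\to\frac12+i\to\frac12$.

### 2.3 The upper bound on the spectral radius

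We use almost orthogonality of the branches, as in [11, 12]. Let $f\in\mathcal V$ and $2^{j+L}\le N$. The weight $\Theta_L$ has spectrum in $[-2^{L-1},2^{L-1}]$. Therefore the functions $U_{j,\nu}f$ with $\bar\nu$ of a given parity are orthogonal in $L^2(\Theta_Ldx)$. Since $\sum_\nu\Theta_L(2^jx-\nu)=\Theta_{L+j}(x)$, we get

$$\int\Theta_L|U^jf|^2\le2\int\Theta_{L+j}|f|^2.\tag{9}$$

Fix $L$, take $j=\lfloor\log_2N\rfloor-L$, and apply (9) to an eigenfunction with $|\lambda|\ge1$. By (6),

$$|\lambda|^{2j}\le2\sup\frac{\Theta_{L+j}}{\Theta_L}\le\frac2{\min_{[0,1]}\Theta_L}+o(1)\qquad(N\to\infty).$$

The minimum is at least $\int_0^{2^{L-1}}\omega$, which tends to $\frac12$ as $L\to\infty$. This proves Theorem 2(a).

### 2.4 The eigenvalues outside the unit circle

Let $\delta=N^{-1/5}$ and $W(x)=\min\{1,\delta^4/\operatorname{dist}(x,[0,1])^4\}$. Let $W^o$ equal $W$ off $[0,1]$ and $0$ on it, and put $\widetilde W(x)=2W^o(2x)+2W^o(2x-1)$. Then $\int W^o|Uf|^2\le\int\widetilde W|f|^2$ and $\int\widetilde W\le C\delta$. Outside $[-\delta,1+\delta]$ we have $\widetilde W\le W$. Hence

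$$\int W|Uf|^2-\int W|f|^2\le|D(f)|+\int_{-\delta}^{1+\delta}\widetilde W|f|^2.$$

Suppose that $f\in\mathcal V$ and $\int W|f|^2=1$. By (7), $|f|^2$ and $|Rf|^2$ are at most $C\delta^{-4}/(y+1/N)$ at the points occurring in (8). Also $|f(x_0)|^2\le CN$ for $x_0\in[-\delta,1+\delta]$. This follows from the proof of (7), with $\delta^2/(\zeta-x_0+i\delta)^2$ in place of $(\zeta+i)^{-2}$. By Bessel's inequality, the same bounds hold for the sums of these squares over any family in $\mathcal V$ orthonormal in $L^2(Wdx)$.

Choose such a family that triangularizes $U$ on the sum of the generalized eigenspaces with $|\lambda|>1$. Summing over it gives

$$\sum_{|\lambda_j|>1}(|\lambda_j|^2-1)\le C(\delta^{-4}\log N+N\delta),$$

which is Theorem 2(c).

## 3 The resonance at powers of two

In this section $N=2^m$ with $m$ large. Kaplan and Heller [15] noted that such dimensions produce unusually large recurrences. The following picture guides the proof.

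A wave on the line $p=\frac12$ focuses on the cut $x=\frac12$ after about $m$ steps. Each branch of (3) then receives a copy of it. The two copies pass the two fixed points, and after $m$ more steps they add coherently on the line $p=\frac12$. The amplitude almost doubles in each cycle. Apart from this gain, the cycle resembles that of the scarred states of cat maps [16].

### 3.1 The return operator

Put $z_0=e^{i/4}$ and, for $l\in\mathbb Z$,

$$t_l=\frac{\frac14+2\pi l}{\log2},\qquad\phi_l(\zeta)=\frac{\zeta^{-1/2+it_l}}{\sqrt{\log2}},\qquad\gamma_l=(2\pi)^{-1/2+it_l}e^{i\pi/4+\pi t_l/2}\,\Gamma(\tfrac12-it_l).$$

Thus $2^{it_l}=z_0$ and $|\gamma_l|^2=(1+e^{-2\pi t_l})^{-1}$. The $\phi_l$ form an orthonormal basis of $L^2[1,2]$.

For functions on $[1,2]$ we write $\int h$ for the integral, $h^\perp=h-\int h$, and $Jh(X)=h(3-X)$. On functions with $Jh=h$ define

$$\mathcal Sh=\sum_l\gamma_l\Big(\int h\phi_l\Big)(1+J)\phi_l,\qquad A=\int\mathcal S1.\tag{10}$$

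Note that $\int h_1\mathcal Sh_2=\int h_2\mathcal Sh_1$.

**Lemma 2.** *We have $1.859\le|A|\le2$, $\|(\mathcal S1)^\perp\|_2\le0.2$ and $\|(\mathcal Sh^\perp)^\perp\|_2\le1.452\,\|h^\perp\|_2$.*

*Proof.* For $\xi,\eta>0$ let

$$B(\xi,\eta)=\frac{\sqrt2}{2\pi i}\Big(\frac{z_0}{\xi+2\eta}-\frac{\bar z_0}{2\xi+\eta}\Big),\qquad\delta=\frac{|\xi-\eta|}{\xi+\eta}.\tag{11}$$

Using $\sin\frac14\le\frac14$, and then convexity in $\delta\in[0,1]$, we find

$$\pi(\xi+\eta)|B(\xi,\eta)|\le\frac{\sqrt{9+15\delta^2}}{\sqrt2\,(9-\delta^2)}\le\frac{\sqrt3}4-0.197(1-\delta).\tag{12}$$

*The terms $l\ge1$.* For $l,l'\ge1$ let $M_{ll'}=\int\phi_l\,\overline{J\phi_{l'}}$. The substitution $X=\frac32(1+\tanh u)$ gives

$$M_{ll'}=\frac1{\log2}\int_{|u|\le\frac12\log2}\frac{e^{i\varphi}\,du}{\cosh u},\qquad\varphi=t_l\log X-t_{l'}\log(3-X).$$

Here $d\varphi/du=P/\cosh u$ with $P=t_le^{-u}+t_{l'}e^u$. One integration by parts yields the boundary term $B(\xi,\eta)$, with $\xi=l+\frac1{8\pi}$ and $\eta=l'+\frac1{8\pi}$.

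A second integration by parts bounds the remainder by $1/\log2$ times the sum of the endpoint moduli and the variation of $V=P'\cosh u/P^3$. Since $P''=P$ and $|P'|\le P$,

$$|V|\le\frac{\cosh u}{P^2},\qquad|V'|\le\frac{2\cosh u+|\sinh u|}{P^2}.$$

We also have $\cosh u\le1.061$, $|\sinh u|\le0.354$ and $P^2\ge(t_l+t_{l'})^2/2$. So the remainder is at most

$$\frac{7.68}{(t_l+t_{l'})^2\log2}\le\frac{0.424}{\pi(\xi+\eta)^2}.$$

As $1-\delta\ge2/(\xi+\eta)$, inequality (12) gives

$$\pi(\xi+\eta)|M_{ll'}|\le\frac{\sqrt3}4+\frac{0.03}{\xi+\eta}<0.45.$$

By Hilbert's inequality, the map $(a_l)_{l\ge1}\mapsto(1+J)\sum a_l\phi_l$ has squared norm at most $2.9$. Since $\int h\phi_l=\frac12\int h(1+J)\phi_l$, the part $\mathcal S_+$ of $\mathcal S$ with $l\ge1$ has norm at most $1.45$.

Next, the numbers

$$p_l=\Big|\int\phi_l\Big|^2=\frac{3-2\sqrt2\cos\frac14}{(\frac14+t_l^2)\log2}$$

have sum 1. Moreover $p_0>0.9849$, and $p_l<p_{-l}$ for $l\ge1$. Hence $\sum_{l\ge1}p_l<0.00755$ and $\|\mathcal S_+1\|_2\le(2.9\cdot0.00755)^{1/2}<0.148$.

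*The term $l=0$.* This term is $\frac12\gamma_0(\int h\Psi)\Psi$, where $\Psi=(1+J)\phi_0$. The function $\Psi$ is even in $v=X-\frac32$, and

$$|\Psi''|\le|\tfrac12-it_0|\,|\tfrac32-it_0|\,(1+2^{-5/2})/\sqrt{\log2}<1.35.$$

So $\Psi$ is a $0.675$-Lipschitz function of $v^2$, whose variance is $1/180$. Thus $\|\Psi^\perp\|_2<0.051$. This term contributes at most $0.051$ to the second constant of the lemma and at most $0.0014$ to the third.

*The terms $l<0$.* Here $|\gamma_l|\le e^{\pi t_{-1}}$, so these terms form an operator of norm below $10^{-10}$.

Adding the contributions proves the last two bounds. Finally, $A=2\sum\gamma_l(\int\phi_l)^2$ and $|\gamma_0|>0.9518$. Therefore $2\ge|A|\ge2(0.9518\cdot0.9849-0.00755)-10^{-10}>1.859$. ∎

### 3.2 A driven problem

We place a source on the cut and measure the response there:

$$\psi(\zeta)=N^{-1/2}\int_0^Ne(\xi(\zeta-\tfrac12))\,d\xi,\qquad\ell(f)=N^{-1/2}f(\tfrac12).$$

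Then $\psi\in\mathcal V$, $R\psi=\psi$ and $\|\psi\|\le1$. Consider pairs $(f,c)\in\mathcal B\times\mathbb C$ satisfying

$$f=zUf+c\psi,\qquad Rf=f.\tag{13}$$

Put $q=1/(\sqrt2z_0)$ and $\beta=q(2q-1)/(1-q)$. Since $|q|^2=\frac12$, we have $|\beta|=1$.

**Proposition 3.** *Along a sequence $m\to\infty$, let $z\to z_0$ and $z^m\to w$, where $\frac14\le|w|^2\le\frac35$. Let $(f,c)$ be nonzero solutions of (13). Then $\ell(f)\ne0$ for large $m$, and*
$$\limsup\big|c/\ell(f)-(1-\beta Aw^2)\big|\le0.112.$$

*Proof of Theorem 2(b), assuming the proposition.* Choose $\vartheta_m=\frac14+O(1/m)$ with $e^{2im\vartheta_m}\beta A=|A|$. Let $z=\exp(i\vartheta_m+u/(2m))$, with $u$ in the rectangle

$$\log\tfrac14\le\operatorname{Re}u\le\log\tfrac35,\qquad|\operatorname{Im}u|\le\pi.$$

On pairs with $Rf=f$, consider the map $(f,c)\mapsto(f-zUf-c\psi,\ \ell(f))$. This is a Grushin problem in the sense of [17]. The map is a compact perturbation of the identity. By the proposition and a subsequence argument, it is injective for all $u$ in the rectangle once $m$ is large. It is therefore invertible.

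So (13) has a unique solution with $\ell(f)=1$, and its coefficient $c(u)$ is analytic in $u$. The proposition also gives $|c(u)-(1-|A|e^u)|\le0.113$ on the rectangle for large $m$.

The function $1-|A|e^u$ has a zero inside the rectangle. On the boundary its modulus is at least $0.6\cdot1.859-1>0.115$. By Rouché's theorem, $c$ has a zero. At that point $1/z$ is an eigenvalue of $U$, and $|z|^{-2m}\ge5/3$. ∎

The rest of this section proves the proposition. By Lemma 1, $f\in\mathcal V$, and we normalize so that

$$m^{-1}\|f\|_*^2+|c|^2=1.$$

We may pass to subsequences freely. Note that $|z|^{-j}\le C$ for $j\le m$.

### 3.3 Bounds on two scales

For $y\ge0$ we have $|\psi(\zeta)|\le N^{-1/2}\min\{N,|\zeta-\frac12|^{-1}\}$. Summing over the terms of (5) gives, for $j\ge1$,

$$|U^j\psi(\zeta)|\le(2^jN)^{-1/2}\Big(\min\Big\{N,\frac{2^j}{\operatorname{dist}(x,\mathbb Z)}\Big\}+Cj2^j\Big).\tag{14}$$

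Iterating (13), we obtain for $1\le j\le m$, $y\ge0$ and $x$ in a compact subset of $(0,1)$

$$f(\zeta)=c\psi(\zeta)+z^jU^jf(\zeta)+O(m2^{j/2}N^{-1/2}).\tag{15}$$

Iterating only one of the two branches gives the pointwise convergent series

$$f=\sum_{j\ge0}(zU_0)^j(zU_1f+c\psi)=\sum_{j\ge0}(zU_1)^j(zU_0f+c\psi).\tag{16}$$

*The scale $1/N$.* Let $\mathcal D_l$ be the set of fractions in $(0,1)$ with exact denominator $2^l$, and put $H_d^m(u)=N^{-1/2}f(d+u/N)$. For each $l$ and all sufficiently large $m$,

$$\sum_{d\in\mathcal D_l}|H_d^m(u)|^2\le C\qquad(|u|\le N^{1/4},\ \operatorname{Im}u\ge0),\tag{17}$$

with $C$ independent of $l$.

To see this, apply (15) and the Cauchy–Schwarz inequality. For each $1\le j\le m/2$, the left side of (17) is at most

$$C+CN^{-1}\sum_{d'\in\mathcal D_{l+j}}|f(d'+2^{-j}u/N)|^2.$$

Taken over all these $j$, the sampling points have real parts separated by more than $1/N$. By (7), the last terms add up to $O(m)$. Averaging over $j$ gives (17).

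*The scale 1.* Let $\zeta$ lie in a fixed bounded set and let $0\le j\le3m/4$. If $y\ge N^{-1/8}$, each term $U_0^kU_1f(\zeta)$ with $k<j$ carries a factor at most $\exp(-2\pi N^{1/8})$. Hence

$$f(\zeta)=z^jU_0^jf(\zeta)+O(N^{-3/8})\qquad(y\ge N^{-1/8}).\tag{18}$$

For any $y>0$, apply (7) to masses $2^{-j}y$ at the points $2^{-j}\zeta$. This gives $\sum_jy|U_0^jf(\zeta)|^2\le Cm$. When $y\ge N^{-1/8}$, (18) shows that each summand is $O(1)$. When $y<N^{-1/8}$, we have $m\le Cy^{-1/2}$. In both cases

$$|U_0^jf(\zeta)|\le Cy^{-3/4}.\tag{19}$$

The symmetry $Rf=f$ reads $H_d^m(u)=e(u)H_{1-d}^m(-u)$, so (17) also controls the lower half plane. By Montel's theorem we may assume that $c$ converges and that, locally uniformly,

$$H_d^m\to H_d\ \text{ on }\mathbb C\ \text{ for every dyadic }d,\qquad f\to G\ \text{ on }\{y>0\}.$$

Write $H=H_{1/2}$ and $c_\infty=\lim c$. Note that $\ell(f)\to H(0)$.

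### 3.4 The limiting equations

*The profile on the cut.* Let $d_{j,\nu}=(\nu+\frac12)2^{-j}$. For fixed $j$, equation (15) gives

$$H(u)=c_\infty\int_0^1e(ut)\,dt+z_0^j2^{-j/2}\sum_\nu e(\bar\nu u/2^j)\,H_{d_{j,\nu}}(u/2^j).$$

By (17) and Cauchy's estimate for the vector $(H_{d_{j,\nu}})_\nu$, we may replace $H_{d_{j,\nu}}(u/2^j)$ by $H_{d_{j,\nu}}(0)$. The error is $O(2^{-j})$ for fixed $u$.

Consider the step function equal to $z_0^j2^{j/2}H_{d_{j,\nu}}(0)$ on $1+2^{-j}[\bar\nu,\bar\nu+1]$. These functions are bounded in $L^2[1,2]$, and we have just shown that their Fourier transforms converge as $j\to\infty$. Their weak limit provides $h\in L^2[1,2]$ with

$$e(u)H(u)=\int_1^2h(X)e(uX)\,dX,\qquad\|h-c_\infty\|_2^2\le\liminf_{l\to\infty}\sum_{d\in\mathcal D_l}|H_d(0)|^2.\tag{20}$$

Since $H(u)=e(u)H(-u)$, we have $Jh=h$.

*Passage by the fixed points.* The term $z^{m-j}U_0^{m-j-1}U_1f(\zeta)$ of (16) equals $z^{m-j}2^{j/2}e(2^j\zeta)H_{1/2}^m(2^j\zeta)$. For fixed $y>0$ we may pass to the limit termwise, using (17) when $2^j|\zeta|\le N^{1/4}$ and (7) otherwise. The source terms tend to zero, so

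$$G(\zeta)=w\sum_{j\in\mathbb Z}z_0^{-j}2^{j/2}\int_1^2h(X)e(2^j\zeta X)\,dX.$$

The sum is a continuous linear functional of $h$. For $h=\bar\phi_l$ it equals $\int_0^\infty\overline{\phi_l(Y)}e(\zeta Y)\,dY=\gamma_l\phi_l(\zeta)$. Therefore

$$G=w\sum_l\gamma_l\Big(\int h\phi_l\Big)\phi_l,\qquad g:=(1+J)\big(G|_{[1,2]}\big)=w\mathcal Sh.\tag{21}$$

The series defines $G$ on the positive axis, locally in $L^2$, and $G(\zeta/2)=\sqrt2z_0^{-1}G(\zeta)$. Its termwise primitive converges uniformly on bounded parts of the closed first quadrant. Thus integrals of $G$ over arcs equal the corresponding integrals along the axis.

*Return to the cut.* For $x=0.\nu_1\nu_2\ldots$ in binary and $d\in\mathcal D_l$, let $\chi_d(x)=e(d\sum_{k\le l}\nu_k2^{k-1})$. Equation (15) with $j=m$ gives

$$H_d(0)-c_\infty1_{d=1/2}=w\lim N^{-1}\sum_{\nu<N}(\chi_df)\Big(\frac{\nu+d}N\Big).$$

Let $I$ be a dyadic interval on which $\chi_d$ is constant. By the residue theorem, $N^{-1}$ times the sum of $f$ over the sampling points in $I$ equals

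$$\oint\frac{f(\zeta)\,d\zeta}{e(N\zeta-d)-1},$$

taken around the rectangle $I\times[-1,1]$. The denominator stays away from zero on this contour. The integrand tends to $-G(\zeta)$ above the axis and, by symmetry, to $e(d)G(1-\zeta)$ below it. The bound (19) justifies dominated convergence, so

$$H_d(0)-c_\infty1_{d=1/2}=w\int_0^1\chi_d(x)\big[G(x)+e(d)G(1-x)\big]dx.$$

Adding 1 to $\sum\nu_k2^{k-1}$ multiplies $\chi_d$ by $e(d)$. This operation sends $x=1-2^{-k}(3-X)$ to $2^{-k}X$, for $k\ge1$ and $1<X<2$. We make this measure-preserving substitution in the second term and obtain

$$H_d(0)-c_\infty1_{d=1/2}=w\int_0^1\chi_d\widetilde G,\qquad\widetilde G(2^{-k}X)=(\sqrt2/z_0)^kg(X).\tag{22}$$

For $d=\frac12$ the integral is $(\sum_{k\ge2}q^k-q)\int g=\beta\int g$.

The functions $\chi_d$, $d\in\mathcal D_l$, are the characters of order $2^l$ of $\mathbb Z/2^l$. They form an orthonormal basis of the span of the Haar functions on the dyadic intervals of length $2^{1-l}$. The Haar coefficient of $\widetilde G$ on $[0,2^{1-l}]$ has modulus $|\int g|$, by self-similarity. The others are, up to phases, distinct Haar coefficients of $g$. Hence $\sum_{d\in\mathcal D_l}|H_d(0)|^2\le|w|^2\|g\|_2^2$ for $l\ge2$.

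With (20), this shows that $\|h-c_\infty\|_2\le|w|\,\|g\|_2$, while $\int h-c_\infty=w\beta\int g$. Subtracting the means and using (21) gives

$$\int h-c_\infty=\beta w^2\int\mathcal Sh,\qquad\|h^\perp\|_2\le|w|^2\,\|(\mathcal Sh)^\perp\|_2.\tag{23}$$

Let $a=\int h=H(0)$. Lemma 2 gives $\|h^\perp\|_2\le0.6\,(0.2|a|+1.452\|h^\perp\|_2)$, so $\|h^\perp\|_2\le0.932|a|$. Also $\int\mathcal Sh=Aa+\int h^\perp(\mathcal S1)^\perp$. Therefore

$$|c_\infty-a(1-\beta Aw^2)|\le0.6\cdot0.2\cdot0.932\,|a|\le0.112\,|a|.$$

Proposition 3 follows once we show that $a\ne0$.

### 3.5 The limit does not vanish

Suppose that $a=0$. Then $h$, $c_\infty$, $H$ and $G$ vanish, and so do all $H_d(0)$ by (22). The derivation of (20), with $\frac34$ in place of $\frac12$, gives $H_{3/4}=0$.

We shall show that the gain $D(f)$ is now too small to sustain the solution. All estimates below are uniform in $2\le j\le3m/4$.

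*Step 1: localization and energy balance.* Let $Q$ be the orthogonal projection of $L^2(\mathbb R)$ onto the functions with spectrum in $[0,N]$. For a bounded set $I$,

$$Q(1_If)(\zeta)=\frac1{2\pi i}\int_I\frac{f(t)-e(N\zeta)f(1-t)}{t-\zeta}\,dt.$$

If $I$ is an interval, let $\mathcal C_I$ be the upper semicircle on $I$. Move the path to $\mathcal C_I$ for the first term and to the lower semicircle for the second. When $x$ is the midpoint of $I$ and $0\le y\le|I|/4$, this gives

$$|f(\zeta)-Q(1_If)(\zeta)|\le\frac C{|I|}\Big(\int_{\mathcal C_I}|f|+e^{-2\pi Ny}\int_{\mathcal C_{1-I}}|f|\Big),\tag{24}$$

the integrals being with respect to arc length.

In particular, $\int_0^1f\bar\psi=N^{-1/2}Q(1_{[0,1]}f)(\frac12)$ is bounded. Taking norms in $f-c\psi=zUf$ therefore gives

$$(|z|^{-2}-1)\|f\|^2=D(f)+o(1).\tag{25}$$

*Step 2: disjoint sets of preimages.* Let $\Phi(y)=f(\frac12+iy)$ for $0<y<1$, and $\Phi(y)=0$ for $y\ge1$. We construct functions $F_j\in L^2(\mathbb R)$ with spectrum in $[0,N]$ such that

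$$\Phi(y)-z^jF_j(\tfrac12+iy)\to0\ \text{ in }L^2(0,\infty),\qquad\sum_j\|F_j\|_2^2\le\tfrac12\|f\|^2.\tag{26}$$

For even $\nu$ with $0<\nu<2^j$, let $I_{j,\nu}$ be the interval of length $N^{-7/8}$ centred at $d_{j,\nu}$. Let $\Omega$ be the union of all these intervals and their images under $x\mapsto1-x$. Put $I_j^*=2^{-j}[\frac38,\frac58]$ and $I_{j,0}=I_j^*\setminus\Omega$. Define

$$F_j=\sum_{\nu\text{ even}}U_{j,\nu}\,Q(1_{I_{j,\nu}}f).$$

The centres $d_{j,\nu}$ have numerators $\equiv1\pmod4$, and their mirror images have numerators $\equiv3\pmod4$. All lie on a grid of mesh at least $\frac12N^{-3/4}$. Thus the sets $I_{j,\nu}$ and their mirror images are pairwise disjoint subsets of $[0,1]$. The terms of $F_j$ are orthogonal, and $|f(x)|=|f(1-x)|$. This proves the inequality in (26).

For the convergence, evaluate (13) at $\frac12+iy$. The source term tends to zero in $L^2(0,1)$ because $c\to0$. The term

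$$U_1f(\tfrac12+iy)=(N/2)^{1/2}e^{-\pi Ny}H_{3/4}^m(iNy/2)$$

also tends to zero there, by (7), (17) and $H_{3/4}=0$. Expanding the remaining term by (15) yields

$$\Phi(y)=z^j\sum_{\nu\text{ even}}U_{j,\nu}f(\tfrac12+iy)+o(1)\quad\text{in }L^2(0,1).$$

It remains to compare this sum with $F_j$. Put $y'=2^{-j}y$.

First let $\nu\ne0$. For $y'\le\frac14N^{-7/8}$, (24) bounds $|f-Q(1_{I_{j,\nu}}f)|$ at $d_{j,\nu}+iy'$ by a number $\Delta_\nu$. Applying (7) to arc length on the semicircles gives $\sum\Delta_\nu^2\le CmN^{7/8}$. By Hilbert's inequality, the squared $L^2$ error from this range is at most

$$\int_0^\infty\Big(\sum_{\nu\ne0}\Delta_\nu e^{-2\pi N\bar\nu y'}\Big)^2dy'\le CmN^{-1/8}.$$

For larger $y'$, all these terms are bounded by a power of $N$ times $e^{-2\pi Ny'}$, and are negligible.

Now let $\nu=0$. By (18), (19) and $G=0$, the function $U_0^jf$ tends to zero locally uniformly in $\{y>0\}$. It also tends to zero in $L^1$ on each fixed arc in the upper half plane that meets the axis transversally. For $y\le\frac1{16}$, (24) then gives

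$$\big|U_0^j\big(f-Q(1_{I_j^*}f)\big)(\tfrac12+iy)\big|\le o(1)+C\sqrt m\,e^{-2\pi N^{1/4}y}.$$

For $y\ge\frac1{16}$, the same deformation with arcs of height $2^{-j}/32$ gives $U_0^jQ(1_{I_j^*}f)(\frac12+iy)=o(1)/y$. So the error tends to zero in $L^2(0,\infty)$ if $I_j^*$ is used in place of $I_{j,0}$.

The squared error caused by removing $\Omega$ is at most

$$\|f\|^2\int_0^\infty\!\!\int_\Omega\frac{dt\,dy'}{(t-d_{j,0})^2+y'^2}\le Cm\int_\Omega\frac{dt}{|t-d_{j,0}|}\le Cm^2N^{-1/8}.$$

Here we used that $d_{j,0}$ lies on the grid but is not the centre of an interval of $\Omega$. This proves (26).

Some $\|F_j\|_2$ is $O(1)$, since $\|f\|^2=O(m)$. By (26) and Hilbert's inequality, $\Phi$ is therefore bounded in $L^2(0,\infty)$.

*Step 3: the gain is too small.* Evaluate the second series in (16) at $1+iy$. For $k\ge1$,

$$|U_1^kU_0f(1+iy)|\le2^{-k/2}e^{-\pi Ny}|f(\tfrac12+2^{-k-1}iy)|.$$

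Since $H=0$, it follows from (7) and (17) that $f(1+iy)=2^{-1/2}z_0\Phi(y/2)+o(1)$ in $L^2(0,1)$. The horizontal part of the path in (8) contributes $o(1)$, because $G=0$. The vertical parts give

$$D(f)=-2\sqrt2\,\operatorname{Im}\Big(\bar z_0\int_0^\infty\overline{\Phi(y/2)}\,\Phi(y)\,dy\Big)+o(1).$$

By (26), we may replace $\Phi(y)$ by $z^j\int_0^\infty\alpha(\xi)e^{-2\pi\xi y}d\xi$, where $\|\alpha\|_2=\|F_j\|_2$. The main term becomes

$$2|z|^{2j}\iint\overline{\alpha(\xi)}\,\alpha(\eta)\,\overline{B(\xi,\eta)}\,d\xi\,d\eta.$$

Hence (12) and Hilbert's inequality give

$$|z|^{-2j}|D(f)|\le\tfrac{\sqrt3}2\|F_j\|_2^2+o(1).$$

Sum over $2\le j\le3m/4$, multiply by $|z|^{-2}-1=O(1/m)$, and use (25) and (26). The result is

$$(|w|^{-3/2}-1)\,|D(f)|\le\tfrac{\sqrt3}4D(f)+o(1).$$

But $|w|^{-3/2}-1\ge(5/3)^{3/4}-1>0.46>\sqrt3/4$. So $D(f)\to0$, and (25) gives $\|f\|^2=o(m)$.

*Step 4: the norm outside $[0,1]$.* Write $f=z^mU^mf+c\sum_{j<m}z^jU^j\psi$. By (14), the terms of the sum with $1\le j\le m-2\log_2m$ add up on the real axis to at most

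$$C+C\min\{N,1/\operatorname{dist}(x,\mathbb Z)\}^{1/2}.$$

Each of the other $O(\log m)$ terms has bounded $*$-norm, by (9). The whole sum thus has $*$-norm $O(\sqrt m)$. Since $c\to0$, (9) gives

$$\|f\|_*^2\le C\int\Theta_m|f|^2+o(m).$$

The interval $[0,1]$ contributes $o(m)$ to this integral, by Step 3. Points at distance more than $N^{-3/4}$ from it contribute $O(mN^{-3/4})$, by (6). At the remaining points $|f|^2\le CN$, by (16), (17) and symmetry, while $\Theta_m$ has integral $O(1/N)$ outside $[0,1]$.

Hence $\|f\|_*^2=o(m)$. Together with $c\to0$, this contradicts the normalization. Proposition 3 is proved, and with it Theorem 2. ∎

## 4 Pair correlations in the action spectrum

We now prove Theorem 1, beginning with (b).

### 4.1 Averaging over the period

Turán's second main theorem [18] states that, if $\lambda_1,\dots,\lambda_M$ have maximal modulus $\rho>0$, then

$$\max_{n<n'\le n+M}\rho^{-n'}\Big|\sum_{j\le M}\lambda_j^{n'}\Big|\ge2\Big(\frac M{8e(n+M)}\Big)^M,$$

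where $e$ is Euler's number.

Let $N=2^m$ and $\rho=\rho(N)$. Apply the theorem to the eigenvalues of modulus greater than $\sqrt\rho$. By Theorem 2(b) and (c), their number is $M\le CN^{4/5}m^2$. For $n\ge N^{9/10}$ and large $m$, we have $M\le n^{9/10}$ and $M\log n=o(n/m)$.

By (4), the other eigenvalues contribute at most $CN\rho^{n'/2}$. Thus $|T_{n'}(N)|\ge\rho^{(1-o(1))n}$ for some $n'$ in the averaging window. Since $\rho^{2n}\ge(5/3)^{n/m}$, this proves (b).

### 4.2 The running average

By (2),

$$\overline K_n(\tau)=\frac n\tau\int_{n/\tau}^\infty|T_n(N)|^2N^{-3}\,dN.$$

For $n/\tau\le N\le2^n$, (4) and Theorem 2(a) give $|T_n(N)|^2\le CN^24^{(1+o(1))n/\log_2n}$. For larger $N$ we use the trivial bound $|T_n|^2\le2^{n+2}$. Integration proves the upper bound in (a), even without averaging over periods.

For the lower bound, choose $N=2^m\in[2n/\tau,4n/\tau)$ and take $n'$ from section 4.1. The interval $[N-1,N+1]$ lies in the range of integration for $\overline K_{n'}(\tau)$.

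Since $|s(\nu)|\le n'$, the entire function $v\mapsto T_{n'}(N+v)$ is bounded by $e^{Cn}$ on $|v|\le2$. It therefore differs by at most 1 on $[-1,1]$ from a Taylor polynomial $P$ of degree $O(n)$. Expansion in Legendre polynomials gives $|P(0)|^2\le Cn^2\int_{-1}^1|P|^2$. Hence

$$|T_{n'}(N)|^2\le Cn^2\Big(1+\int_{-1}^1|T_{n'}(N+v)|^2dv\Big).$$

Only a power of $n$ is lost in passing from $|T_{n'}(N)|^2$ to $\langle\overline K_{n'}(\tau)\rangle$. As $m=\log_2n+O(1)$, this proves (a).

### 4.3 Families

Suppose that $T_n$ is split into the contributions $T_{n,P}$ of $\mathcal N$ families $P$. By the Cauchy–Schwarz inequality, $\sum_P|T_{n,P}|^2\ge|T_n|^2/\mathcal N$. If $\log\mathcal N=o(n/\log n)$, this loss is absorbed in the error terms. This proves (c). ∎

## 5 Discussion

The main conclusions for the Baker map are the following.

- The smoothed formfactor of the actions does not tend to the RMT function at any $\tau>0$. Its logarithm has order $n/\log n$, and the partitions into families covered by Theorem 1(c) do not remove the divergence.
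- The largest violation of unitarity over a range $[N,2N]$ has exact order $1/\log N$. The $N^{-1/2}$ law of [8, 9] is therefore not a uniform bound.
- The growing modes arise from the coherent return of waves that are duplicated at the cut. They are symmetric functions. This agrees with Tanner's numerical observation [9] that the symmetric class has the larger eigenvalues.

These statements are asymptotic, so they do not conflict with the agreement found in [2] at short periods. They do show that, for this map, the full averaged sum over pairs of orbits is not given by the RMT series obtained from encounters [3, 4]. They say nothing against RMT statistics for the unitary quantum Baker map.

Several questions remain. The constants $5/3$ and $4$ are not claimed to be optimal. The lower bound comes from values of $N$ near powers of two, and we have not determined the behaviour at a typical $N$ or in the antisymmetric class. Finally, the mechanism depends on the discontinuity of the map, so the scaling law for smooth hyperbolic maps is not decided here.
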